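\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,latexsym,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\Fucik}{Fu\v{c}\'{\i}k}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\begin{center}
{\Large\bf On the \Fucik\ spectrum of the wave operator:\\
global curves and the zero eigenvalue}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
\noindent Let $\Sigma$ be the set of pairs $(a,b)$ for which
$$u_{tt}-u_{ss}=au^+-bu^-$$
has a nonzero weak solution that is $2\pi$-periodic in $t$ and vanishes at
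$s=0$ and $s=\pi$. For each nonzero eigenvalue $\lambda$, Gir\~ao and Tehrani
found two curves of $\Sigma$ through $(\lambda,\lambda)$, inside squares
determined by the neighbouring eigenvalues. We continue both curves across the
whole quadrant. We then treat the excluded eigenvalue $\lambda=0$, and show
that $\Sigma$ has nonempty interior and is not closed. Near the origin it fills
the cusp $0<-(a+b)\le(\pi^2/24+o(1))(a-b)^2$, and the constant is sharp.
Finally, we solve the nonhomogeneous equation for more pairs $(a,b)$ and under
weaker hypotheses on the nonlinearity.

\section{Introduction}

The \Fucik\ spectrum of a self-adjoint operator $L$ in $L^2(\Omega)$ consists of
the pairs $(a,b)$ for which
$$Lu=au^+-bu^-,\qquad u^\pm=\max\{\pm u,0\},$$
admits a solution $u\ne0$. The notion goes back to \Fucik~\cite{F} and
Dancer~\cite{D}. When $L$ has compact resolvent this set is closed. Near an
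eigenvalue on the diagonal it is then confined between two monotone curves which
belong to it (see Abchir~\cite{A}). Global information is scarcer. For the
Laplacian, unbounded curves were obtained by de Figueiredo and Gossez~\cite{FG}
and by Molle and Passaseo~\cite{MP}.

This paper concerns the \Fucik\ spectrum $\Sigma$ of
$\Box=\partial_t^2-\partial_s^2$ on $]0,\pi[\times\T$, where $\T=\R/2\pi\Z$, with
Dirichlet conditions. The distinct eigenvalues are
$\dots<\lambda_{-1}<\lambda_0=0<\lambda_1<\dots$, and $\lambda_0$ has infinite
multiplicity. Operators with essential spectrum were studied by Ben-Naoum, Fabry
and Smets~\cite{BFS}. Castro and Chang~\cite{CC} applied a variational
characterization of the \Fucik\ spectrum to a wave equation. The work closest to
ours is that of Gir\~ao and Tehrani~\cite{GT}. Put
$$
\begin{array}{lll}
\check Q_k=\,]\lambda_{k-1},\infty[^2,&\tilde R_k=\,]0,\lambda_{k+1}[^2&\mbox{if }k>0,\\
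\check Q_k=\,]\lambda_{k-1},0[^2,&\tilde R_k=\,]{-\infty},\lambda_{k+1}[^2&\mbox{if }k<0.
\end{array}
$$
For $k\neq0$ they construct curves ${\cal C}_k\subset\Sigma\cap\check Q_k$ and
${\cal D}_k\subset\Sigma\cap\tilde R_k$ through $(\lambda_k,\lambda_k)$. No point
of $\Sigma\cap\check Q_k$ is below ${\cal C}_k$, and no point of
$\Sigma\cap\tilde R_k$ is above ${\cal D}_k$. They also solve a nonhomogeneous
problem in these two spectrum-free regions.

We address both restrictions in that result: the confinement to squares and the
condition $k\neq0$. First, we show that ${\cal C}_k$ and ${\cal D}_k$ are arcs of
monotone curves in $\Sigma$ which meet every ray of their quadrant. We use a dual
functional, in the spirit of \cite{BCN} and \cite{GT}, together with invariance
under time translations. The topological tool is a variant of the relative index
of Fadell, Husseini and Rabinowitz~\cite{FHR}, based on a degree formula of
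Nirenberg~\cite{Ni}.

Our principal result concerns $k=0$. Separation of variables gives the curve
$(1-a)^{-1/2}+(1-b)^{-1/2}=2$ through the origin, and we know of no earlier
description of $\Sigma$ near that point. It turns out that $\Sigma$ is
two-dimensional there:
$$
\{(a,b):\ 0<a<1,\ \ -a-\tfrac45a^2\le b<-a\}\subset\Sigma.
$$
The upper edge $b=-a$ of this region is disjoint from $\Sigma$. We also determine
the exact asymptotic width of $\Sigma$ at the origin. The solutions we construct
jump across characteristics. The position of the jumps is a free parameter, and
varying it sweeps out an open set of pairs $(a,b)$.

In this region the nonlinearity is not monotone; see \cite{BBi} and the survey
\cite{CCDS} for the difficulties this causes. We borrow the symmetry
$(s,t)\mapsto(\pi-s,t+\pi)$ from Coron~\cite{Co}, and we use integral formulas for
$\Box^{-1}$ of the kind found in Lovicarov\'a~\cite{L}. Our quantity
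$\langle\Box^{-1}|z|,|z|\rangle$ is the analogue of the second order term that
Berti and Bolle~\cite{BBo} found for even powers. They also work with solutions
of period $2\pi/n$.

Lastly, we solve the nonhomogeneous equation with a monotone nonlinearity for all
negative $a,b$ with $(a,b)\notin\Sigma$, and for all $(a,b)\notin\Sigma$ in
explicit parts of the positive quadrant. The idea of exploiting a circle action
in such problems is due to Dancer~\cite{D2}.

Section~2 contains the two reformulations that we need. The global curves are
constructed in Section~3, the zero eigenvalue is studied in Section~4, and
Section~5 deals with the nonhomogeneous equation. The conclusions are stated in
Theorems~\ref{global}, \ref{zero} and \ref{forced}.

\section{Two reformulations of the problem}

Let ${\cal H}=L^2(]0,\pi[\times\T)$, with the measure normalized to have mass one.
The eigenfunctions of $\Box$ are $\sin(ms)\cos(nt)$ and $\sin(ms)\sin(nt)$, with
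eigenvalue $m^2-n^2$. Write ${\cal H}={\cal R}\oplus{\cal N}$, where $\cal N$ is the
kernel, and let $\Pi$ be the orthogonal projection onto $\cal N$. Let $K$ equal
$\Box^{-1}$ on $\cal R$ and $0$ on $\cal N$. It is compact and self-adjoint, and
$\|K\|=1$.

For $u,f\in{\cal H}$, the equation $\Box u=f$ means that $f\in{\cal R}$ and
$u-Kf\in{\cal N}$. As $K$ takes values in $H^1$, this is the notion of weak solution
used in \cite{GT}. Replacing $u$ by $-u$ shows that $\Sigma$ is symmetric about the
diagonal. Functions independent of $t$ are called {\em stationary}.

\subsection{A dual functional for parameters of the same sign}

Fix $\sigma=\pm1$ and let $\Sigma_\sigma$ be the set of $P\in\,]0,\infty[^2$ with
$\sigma P\in\Sigma$. For $P=(a,b)\in\,]0,\infty[^2$ define
$$
\Psi_P(v)=\frac1a\|v^+\|^2+\frac1b\|v^-\|^2-\sigma\langle Kv,v\rangle,\qquad v\in{\cal R}.
$$
The substitution $v=au^+-bu^-$ turns $\sigma\Box u=au^+-bu^-$ into
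$\nabla\Psi_P(v)=0$. So $P\in\Sigma_\sigma$ if and only if $\Psi_P$ has a nonzero
critical point. By homogeneity, $\Psi_P$ vanishes at its critical points.

\begin{Lem}\label{ps}
If $P_n\to P\in\,]0,\infty[^2$, $\|v_n\|=1$ and $\nabla\Psi_{P_n}(v_n)\to0$, then a
subsequence of $v_n$ converges to a critical point of $\Psi_P$. In particular,
$\Sigma_\sigma$ is closed in $]0,\infty[^2$.
\end{Lem}
\begin{proof}
We have $\nabla\Psi_P(v_n)\to0$. With $e=v_n-v_l$,
$$
\frac{\|e\|^2}{\max\{a,b\}}\le\frac12\langle\nabla\Psi_P(v_n)-\nabla\Psi_P(v_l),e\rangle+|\langle Ke,e\rangle|.
$$
Since $K$ is compact, any weakly convergent subsequence is Cauchy.
\end{proof}

Let $\Sigma^0_\sigma$ be the part of $\Sigma_\sigma$ that comes from stationary
solutions. For $m\ge0$, let $\ell_m^-(P)$ be the smaller and $\ell_m^+(P)$ the larger of
$$
\frac{\lceil m/2\rceil}{\sqrt a}+\frac{\lfloor m/2\rfloor}{\sqrt b},\qquad
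\frac{\lfloor m/2\rfloor}{\sqrt a}+\frac{\lceil m/2\rceil}{\sqrt b}.
$$
Then $\ell_m^+<\ell_{m+1}^-$. For $\sigma=1$ a stationary solution consists of
alternating arches of lengths $\pi/\sqrt a$ and $\pi/\sqrt b$. So $\Sigma_1^0$ is the
union of the curves $\ell_m^\pm=1$, $m\ge1$ (see \cite{F}). We set
$$
O_m=\{\ell_m^+<1<\ell_{m+1}^-\},\qquad O_m^\uparrow=\{\ell_{m+1}^-\le1\}\qquad(m\ge0).
$$
For $\sigma=-1$ the set $\Sigma_\sigma^0$ is empty. We then allow only $m=0$, and set
$O_0=\,]0,\infty[^2$ and $O_0^\uparrow=\emptyset$. In both cases the $O_m$ are the
components of $]0,\infty[^2\setminus\Sigma^0_\sigma$.

\subsection{Linear problems for parameters of opposite signs}

The variables $x=(t+s)/2\pi$, $y=(t-s)/2\pi$ identify $]0,\pi[\times\T$ with the torus
$(\R/\Z)^2$ minus its diagonal, and $\Box=\pi^{-2}\partial_x\partial_y$. We write $\{x\}$
for the fractional part and $d(x,y)$ for the distance in $\R/\Z$.

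The words {\em symmetric} and {\em antisymmetric} refer to the exchange of $x$ and $y$.
This is the map $(s,t)\mapsto(\pi-s,t+\pi)$, and it commutes with $K$. The kernel
consists of the functions
$$[\kappa](x,y)=\kappa(x)-\kappa(y),\qquad\kappa\in L^2(\R/\Z).$$
Symmetric functions therefore lie in $\cal R$. For antisymmetric $f$ we have
$\Pi f=[\kappa]$ with $\kappa(x)=\int_0^1f(x,\eta)\,d\eta$.

For symmetric $f$ and $y<x<y+1$,
\begin{equation}\label{Ks}
\begin{split}
Kf(x,y)&=\frac{\pi^2}2\int_y^x\!\!\int_x^{y+1}f(\xi,\eta)\,d\eta\,d\xi,\\
\partial_xKf(x,y)&=\frac{\pi^2}2\Bigl(\int_x^{y+1}-\int_y^x\Bigr)f(x,\eta)\,d\eta.
\end{split}
\end{equation}
For antisymmetric $f\in{\cal R}$, with $H(x)=\frac12-\{x\}$,
\begin{equation}\label{Ka}
\begin{split}
Kf(x,y)&=\pi^2\int_0^1\!\!\int_0^1H(x-\xi)H(y-\eta)f(\xi,\eta)\,d\eta\,d\xi,\\
\partial_xKf(x,y)&=\pi^2\int_0^1H(y-\eta)f(x,\eta)\,d\eta.
\end{split}
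\end{equation}
Indeed, each double integral lies in $\cal R$, vanishes on the diagonal and, with its
prefactor, has mixed derivative $\pi^2f$. These formulas show that $K$ is bounded from
$L^2$ to $C^{1/2}$ and from $L^\infty$ to the Lipschitz functions. They also show that
$K$ preserves positivity of symmetric functions.

Assuming $a\ge b$, we use the parameters
$$\eps=\frac{a-b}2,\qquad\gamma=-\frac{a+b}2,\qquad\mbox{so that}\qquad au^+-bu^-=\eps|u|-\gamma u.$$
When $\eps,\gamma>0$ we also put $\tau=\gamma/\eps$.

We shall prescribe the set where $u$ is negative. A {\em pattern} consists of disjoint
sets $E_1,\dots,E_N\subset\R/\Z$ (possibly $N=0$) of measures $p_i>0$, and an
antisymmetric function $\chi$ which is $0$ on $\bigcup E_i\times E_i$ and $\pm1$ almost
everywhere else. Put
$$D=1-\chi^2,\qquad U=\chi+D-\tau,$$
and regard these functions also as multiplication operators.

Let ${\cal N}_0$ be the space of $[\kappa]$ with $\kappa$ constant on each $E_i$. For
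$i\ge1$, let ${\cal N}_i$ be the space of $[\kappa]$ with $\kappa$ of mean zero and
vanishing outside $E_i$. Then $\cal N$ is the orthogonal sum of the ${\cal N}_i$. The
projections $\Pi_i$ of $\cal H$ onto ${\cal N}_i$ are bounded on $L^\infty$ by an absolute
constant. Set $p_0=0$, suppose that $p_i\ne\tau$ for all $i$, and define
\begin{equation}\label{S}
Z=\sum_{i=0}^N\frac1{\tau-p_i}\,\Pi_iU,\qquad S=\eps U(I+Z).
\end{equation}

\begin{Lem}\label{pattern}
If $0\ne\zeta=KS\zeta$, then $u=\zeta+Z\zeta$ is a nonzero solution of $\Box u=\eps Uu$.
If moreover $\chi u\ge0$ and $Du\ge0$, then $(a,b)\in\Sigma$.
\end{Lem}
\begin{proof}
For $z\in{\cal N}$ the function $\chi z$ is symmetric, so $\Pi\chi z=0$. For $x\in E_i$
we have $\int D[\kappa]\,dy=p_i\kappa(x)-\int_{E_i}\kappa$. Hence
$\Pi U\Pi=\sum_i(p_i-\tau)\Pi_i$, which gives $\Pi S=0$. Thus
$\eps Uu=S\zeta\in{\cal R}$ and $u-KS\zeta\in{\cal N}$. For the last assertion, note that
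$\eps U$ equals $b$ where $\chi=-1$ and $a$ elsewhere.
\end{proof}

The next lemma will be used to adjust the pattern so that $1$ is an eigenvalue of $KS$.

\begin{Lem}\label{cross}
Let $S_n(\theta)$ and $S_\infty(\theta)$, $\theta\in[\theta',\theta'']$, be uniformly bounded
operators on $\cal H$, weakly continuous in $\theta$. Suppose that
$S_n(\theta_n)\to S_\infty(\theta)$ weakly whenever $\theta_n\to\theta$. Suppose also that
$KS_\infty(\theta)$ has an algebraically simple eigenvalue $\nu(\theta)>0$, continuous in
$\theta$, and that $\nu-1$ has opposite signs at $\theta'$ and $\theta''$.

Then, along a subsequence, there are $\theta_n\to\theta_*$ with $\nu(\theta_*)=1$, and
functions $\zeta_n=KS_n(\theta_n)\zeta_n$ which converge uniformly to any prescribed nonzero
solution of $\zeta=KS_\infty(\theta_*)\zeta$.
\end{Lem}
\begin{proof}
Write $K=K_1K_2$ with $K_1,K_2$ compact. The operators $KS$ and $K_2SK_1$ have the same
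nonzero eigenvalues, with the same algebraic multiplicities, and $K_1$ maps the corresponding
eigenvectors of the second to those of the first.

By compactness, $K_2S_n(\theta)K_1$ is norm continuous in $\theta$ and converges in norm to
$K_2S_\infty(\theta)K_1$, uniformly in $\theta$. Consider the Riesz projections for a small
circle about $\nu(\theta)$. For large $n$ they have rank one, and so they yield a simple real
eigenvalue $\nu_n(\theta)$, continuous in $\theta$, with $\nu_n\to\nu$ uniformly. Hence
$\nu_n(\theta_n)=1$ for some $\theta_n$.

Along a subsequence $\theta_n\to\theta_*$, and suitably normalized eigenvectors converge in
$\cal H$. The $\zeta_n$ are bounded in $C^{1/2}$, so they converge uniformly.
\end{proof}

Our patterns will be built from finitely many arcs whose endpoints depend continuously on
$\theta$. The operator $S$ is then strongly continuous in $\theta$ as long as $0<p_i\neq\tau$
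for $i\ge1$.

\section{Global curves through the nonzero eigenvalues}

The circle acts on $\cal H$ by translations in $t$, and its fixed points are the stationary
functions. In this section $V,V'$ denote finite-dimensional complex representations of the
circle without nonzero fixed vectors. The action on $\R^m$ is trivial, and $\Sph(\cdot)$ is
the unit sphere. We use the following consequence of Nirenberg's formula (\cite{Ni}; see also
\cite[Theorem 4.4]{IMV}).

\begin{itemize}
\item[(N)] {\em Let $f:\Sph(\R^m\oplus V)\to\Sph(\R^m\oplus V')$ be continuous and equivariant.
If $m\ge1$, assume that its restriction to $\Sph(\R^m)$ has nonzero degree. If
$\dim V=\dim V'$, then $f$ has nonzero degree, and so it is onto.}
\end{itemize}
It follows that such a map cannot exist when $\dim V>\dim V'$, because its restriction to an
invariant subsphere of the right dimension would be null-homotopic.

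Let $X(P)=\{v\in{\cal R}:\Psi_P(v)<0\}$, and let $X^0(P)$ be its stationary part. Write
$P\prec P'$ if both coordinates of $P$ are strictly smaller than those of $P'$. In that case
$X(P)\subset X(P')$, and $[P,P']$ denotes the closed rectangle with these corners.

\begin{Lem}\label{def}
Let $P\prec P'$. If $[P,P']$ misses $\Sigma_\sigma$, then the inclusion $X(P)\subset X(P')$ is an
equivariant homotopy equivalence. If $[P,P']$ misses $\Sigma^0_\sigma$, then the inclusion
$X^0(P)\subset X^0(P')$ is a homotopy equivalence.
\end{Lem}
\begin{proof}
All these sets are cones, so we work on $\Sph({\cal R})$. There
$R=\Psi_P/(\Psi_P-\Psi_{P'})$ is invariant and has a bounded, locally Lipschitz gradient. We
have $X(P)=\{R<0\}$ and $X(P')=\{R<1\}$.

At a point where $R=\theta\in[0,1]$,
$$(\Psi_P-\Psi_{P'})\nabla R=\nabla\bigl((1-\theta)\Psi_P+\theta\Psi_{P'}\bigr)=\nabla\Psi_{P''}$$
for some $P''\in[P,P']$. In the first case Lemma~\ref{ps} shows that $\|\nabla R\|$ is bounded
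away from zero on $\{0\le R\le1\}$. The flow of $-\nabla R$ therefore carries $\{R<1\}$ into
$\{R<0\}$ in a fixed time. This flow preserves stationary functions, and the second case follows
by restricting the argument to them.
\end{proof}

For $P\in O_m$, call a continuous equivariant map $f:\Sph(\R^m\oplus V)\to X(P)$ {\em essential}
if $m=0$, or if its restriction $\Sph(\R^m)\to X^0(P)$ is nonzero in reduced rational homology.
Define
$$
\Lambda_{m,j}=O_m^\uparrow\cup\{P\in O_m:\mbox{there is an essential map with }\dim_{\mathbb C}V=j\}.
$$
By a {\em complete curve} we mean a subset of $]0,\infty[^2$ or of $]{-\infty},0[^2$ with equation
$\log(ab)=\phi(\log(b/a))$, where $\phi:\R\to\R$ is even and $1$-Lipschitz. Such a curve is
continuous, nonincreasing and symmetric about the diagonal. It meets each ray of its quadrant
exactly once.

\begin{Prop}\label{bdry}
If $\Lambda_{m,j}$ contains some but not all points of the positive diagonal, then its boundary in
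$]0,\infty[^2$ is a complete curve contained in $\Sigma_\sigma$.
\end{Prop}
\begin{proof}
Let $P\in\Lambda_{m,j}$ and $P\prec P'$. Either $P'\in O_m^\uparrow$, or $[P,P']\subset O_m$ and the
second part of Lemma~\ref{def} applies. In both cases $P'\in\Lambda_{m,j}$.

Let $\phi(r)$ be the infimum of $\log(ab)$ over the points of $\Lambda_{m,j}$ with $\log(b/a)=r$.
What we just proved gives $\phi(r')\le\phi(r)+|r-r'|$, and $\phi(0)$ is finite by hypothesis. The
map $v\mapsto-v$ shows that $\phi$ is even. So the boundary is a complete curve.

It lies in $\overline{O_m}$, and the boundary of $O_m$ in the quadrant is contained in
$\Sigma_\sigma^0$. If $P\in O_m\setminus\Sigma_\sigma$, choose $P_1\prec P\prec P_2$ with
$[P_1,P_2]\subset O_m\setminus\Sigma_\sigma$. By Lemma~\ref{def}, either both $P_1$ and $P_2$ belong to
$\Lambda_{m,j}$ or neither does. So $P$ is not a boundary point.
\end{proof}

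\begin{Thm}\label{global}
For every $k\ne0$ there are complete curves $\Gamma_k^-,\Gamma_k^+\subset\Sigma$ through
$(\lambda_k,\lambda_k)$ such that no point of $\Sigma\cap\check Q_k$ lies below $\Gamma_k^-$ and no point
of $\Sigma\cap\tilde R_k$ lies above $\Gamma_k^+$. They contain ${\cal C}_k$ and ${\cal D}_k$,
respectively.
\end{Thm}
\begin{proof}
Take $\sigma=\sgn k$. Let $\mu_-<\mu_*<\mu_+$ be consecutive eigenvalues of $\sigma\Box$ with
$\mu_*=|\lambda_k|$. Given $\mu>0$ which is not an eigenvalue, let $Y=\R^m\oplus V'$ be the sum of the
eigenspaces of $\sigma\Box$ with eigenvalue in $]0,\mu[$, and let $j=\dim_{\mathbb C}V'$. Then
$(\mu,\mu)\in O_m$.

The form $\Psi_{(\mu,\mu)}$ is negative definite on $Y$ and positive definite on
${\cal R}\cap Y^\perp$. Hence the normalized projection $\pr:X(\mu,\mu)\to\Sph(Y)$ is an equivariant
homotopy equivalence. Together with (N) this gives
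\begin{equation}\label{diag}
(\mu,\mu)\in\Lambda_{m,j}\setminus\Lambda_{m,j+1}.
\end{equation}
If $v$ is a critical point of $\Psi_P$ and $y\in{\cal R}$, Taylor's formula gives
\begin{align}
\Psi_P(v+y)&\le\Psi_{(\mu,\mu)}(y)\quad\mbox{if }(\mu,\mu)\prec P,\label{concave}\\
\Psi_P(v+y)&\ge\Psi_{(\mu,\mu)}(y)\quad\mbox{if }P\prec(\mu,\mu).\label{convex}
\end{align}

{\em The inner curve.} Let $Y,m,j$ correspond to $\mu\in\,]\mu_-,\mu_*[$. We claim that if
$P\in\Sigma_\sigma\cap\,]\mu_-,\infty[^2$ and $P\prec P'$, then $P'\in\Lambda_{m,j+1}$.

Choose $\mu$ with $(\mu,\mu)\prec P$. We may assume $P'\notin O_m^\uparrow$, so that $P,P'\in O_m$. A
nonzero critical point $v$ of $\Psi_P$ is then not stationary; let $2\pi/n$ be its minimal period. By
(\ref{concave}), $v\notin Y$, since otherwise $y=-v$ would give $0<0$. Let the circle act on
$\mathbb C$ with weight $n$, and define on $\Sph(Y\oplus\mathbb C)$
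$$f(y,\rho e^{in\theta})=y+\rho\,v(\,\cdot\,,\,\cdot+\theta).$$
This map is equivariant and does not vanish. By (\ref{concave}), $\Psi_{P'}(f)<\Psi_P(f)\le0$. On
$\Sph(\R^m)$ it is the inclusion into $X^0(\mu,\mu)\subset X^0(P')$, so it is essential by
Lemma~\ref{def}. This proves the claim.

{\em The outer curve.} Now let $Y,m,j$ correspond to $\mu\in\,]\mu_*,\mu_+[$. We claim that if
$P\in\Sigma_\sigma\cap\,]0,\mu_+[^2$ and $P'\prec P$, then $P'\notin\Lambda_{m,j}$.

Choose $\mu$ with $P\prec(\mu,\mu)$. If the claim fails, then $P'\in O_m$ and there is an essential map
$f$ into $X(P')$ with $\dim_{\mathbb C}V=j$. By Lemma~\ref{def} and (N), $\pr\circ f$ is onto $\Sph(Y)$.
Let $v\ne0$ be a critical point of $\Psi_P$. By (\ref{convex}) with $y=-v$, it is not orthogonal to $Y$.
Hence $f$ takes a value $cv+y$ with $c>0$ and $y\perp Y$. But
$\Psi_{P'}(cv+y)\ge\Psi_P(cv+y)\ge0$ by (\ref{convex}), a contradiction.

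Apply the two claims to $P=(\mu_*,\mu_*)$ and use (\ref{diag}). By Proposition~\ref{bdry}, the boundaries
of the two sets are complete curves in $\Sigma_\sigma$ through $(\mu_*,\mu_*)$. If $k>0$, we call the inner
one $\Gamma_k^-$ and the outer one $\Gamma_k^+$. If $k<0$, we reflect them in the origin and exchange the
names. The claims then give the assertions about $\check Q_k$ and $\tilde R_k$.

Finally, the part of $\check Q_k$ below ${\cal C}_k$ is connected and misses $\Sigma$, so it lies below
$\Gamma_k^-$. Hence no point of ${\cal C}_k$ is above $\Gamma_k^-$. None is below it either, because
${\cal C}_k\subset\Sigma\cap\check Q_k$. The same argument applies to ${\cal D}_k$.
\end{proof}

\begin{Rem}
The theorem does not assert that the curves are disjoint. For $k>0$, parts of them may run along the
stationary curves $\ell_m^\pm=1$.
\end{Rem}

\section{The \Fucik\ spectrum at the zero eigenvalue}

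We first locate regions that contain no spectrum, and then construct solutions from patterns. Throughout
this section $a\ge b$, except in Theorem~\ref{zero}.

\subsection{Regions without spectrum}

Let $u$ solve $\Box u=\eps|u|-\gamma u$. Its symmetric part $w$ and its antisymmetric part $v$ satisfy
\begin{align}
w&=K\bigl(\eps\max\{|v|,|w|\}-\gamma w\bigr),\label{weq}\\
\Box v&=\eps\sgn(vw)\min\{|v|,|w|\}-\gamma v.\label{veq}
\end{align}

\begin{Prop}\label{above}
If $0<a<1$ and $a+b\ge0$, then $(a,b)\notin\Sigma$.
\end{Prop}
\begin{proof}
Here $\gamma\le0$ and $a=\eps-\gamma$. By (\ref{weq}) and the positivity of $K$ we have $w-aKw\ge0$. The
Neumann series for $(I-aK)^{-1}$ gives $w\ge0$. The right side $f$ of (\ref{veq}) is then $v$ times a
function with values in $[-\gamma,a]\subset[0,a]$. Hence
$$\|f\|^2\le a\langle f,v\rangle=a\langle f,Kf\rangle\le a\|f\|^2,$$
and $f=0$.

If $\gamma<0$, this gives $v=0$. If $\gamma=0$, it gives $vw=0$, while $w\ge\eps K|v|$ by (\ref{weq}). The
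rectangle of integration in (\ref{Ks}) has a corner at the point $(x,y)$ of the torus. So $K|v|>0$ at every
density point of $\{v\ne0\}$ off the diagonal, and again $v=0$. Now $w=aKw$, and therefore $u=0$.
\end{proof}

\begin{Lem}\label{sharp}
For all $z\in{\cal N}$ we have $\langle K|z|,|z|\rangle\le\frac{\pi^2}{12}\|z\|^2$.
\end{Lem}
\begin{proof}
Let $z=[\kappa]$ with $\int\kappa=0$. For four points $x_1,\dots,x_4$ of the circle put
$z_{ij}=z(x_i,x_j)$. By (\ref{Ks}), $\langle K|z|,|z|\rangle$ is $\pi^2/4$ times the integral of
$|z_{12}z_{34}|$ over the quadruples for which the chords $x_1x_2$ and $x_3x_4$ cross.

Exactly one of the three pairings of four distinct points gives crossing chords. Because
$z_{12}z_{34}-z_{13}z_{24}+z_{14}z_{23}=0$, the modulus of the product for that pairing is at most half the
sum of the three moduli. Averaging over the pairings, we obtain
$$
\langle K|z|,|z|\rangle\le\frac{\pi^2}{4}\cdot\frac13\cdot\frac12\int\bigl(|z_{12}z_{34}|+|z_{13}z_{24}|+|z_{14}z_{23}|\bigr)
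=\frac{\pi^2}8\Bigl(\int|z|\Bigr)^2.
$$
It remains to apply the classical bound for the mean difference \cite{G}. If $\kappa^*$ is the increasing
rearrangement of $\kappa$, then $\int|z|=2\int_0^1\kappa^*(x)(2x-1)\,dx$. Hence
$(\int|z|)^2\le\frac43\int\kappa^2=\frac23\|z\|^2$.
\end{proof}

\begin{Prop}\label{below}
There is a constant $C$ such that $\gamma\le\frac{\pi^2}{12}\eps^2+C\eps^3$ for all $(a,b)\in\Sigma$ near the
origin.
\end{Prop}
\begin{proof}
We may assume that $\gamma>0$ and $\delta:=\eps+\gamma\le\frac12$. Let $u\ne0$ be a solution and $z=\Pi u$.
Then $\|u-z\|\le\delta\|u\|$, so we can normalize $\|z\|=1$. In the norm of $\cal H$ we have
$\max\{|v|,|w|\}=|z|+O(\delta)$. Equation (\ref{weq}) gives first $w=O(\eps)$ and then
$w=\eps K|z|+O(\eps\delta)$. The inner product of (\ref{veq}) with $z$ yields
$$\gamma\le\eps\langle|w|,|z|\rangle\le\eps^2\Bigl(\frac{\pi^2}{12}+O(\delta)\Bigr).$$
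In particular $\delta=O(\eps)$, and the result follows.
\end{proof}

\subsection{An explicit region inside the spectrum}

\begin{Prop}\label{open}
If $0<a<1$ and $0<-(a+b)\le\frac45a^2$, then $(a,b)\in\Sigma$.
\end{Prop}
\begin{proof}
Since $\eps=a+\gamma$ and $0<\gamma\le\frac25a^2$,
\begin{equation}\label{par}
\frac\tau\eps\le\frac25,\qquad1-\tau=\frac a\eps\ge\frac5{5+2a},\qquad\tau<\frac13.
\end{equation}
We choose weights depending on a parameter $\theta$:
$$
\begin{array}{lll}
(p_1,p_2)=(\theta,1-\theta),&\tau<\theta\le\frac12,&\mbox{if }a\le\frac38,\\[1mm]
(p_1,p_2,p_3)=(\theta,1-2\theta,\theta),&0<\theta<\tau,&\mbox{if }a>\frac38.
\end{array}
$$
No $p_i$ equals $\tau$. For $n\ge2$ consider the pattern
$$E_i=\Bigl\{x:\sum_{j<i}p_j\le\{nx\}<\sum_{j\le i}p_j\Bigr\},\qquad\chi=\sgn(i-j)\ \mbox{ on }E_i\times E_j.$$
Let $k$ be the function equal to $k_i=\sum_{j<i}p_j-\sum_{j>i}p_j$ on $E_i$. It has mean zero, and
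\begin{equation}\label{gap}
k_{i+1}-k_i=p_i+p_{i+1}>\tfrac23>2\tau.
\end{equation}
Put $M=\|[k]\|^2=2\sum p_ik_i^2$ and $c=\eps(\sum p_i^2-\tau)$. Since $\frac13\le\sum p_i^2<1$, we have
$0<c<a$.

{\em Step 1: the limit $n\to\infty$.} For $F$ of bounded variation,
\begin{equation}\label{av}
\Bigl|\int_{E_j}F-p_j\int_0^1F\Bigr|\le\frac{\operatorname{Var}F}n.
\end{equation}
Let $\phi,\psi$ be smooth functions of $x-y$, with means $\bar\phi,\bar\psi$. By (\ref{av}),
$\eps\langle U\phi,\psi\rangle\to c\langle\phi,\psi\rangle$ and $\Pi U\phi=\bar\phi\,[k]+o(1)$ in $L^\infty$. As
$[k]\in{\cal N}_0$, it follows that
\begin{equation}\label{Zphi}
Z\phi=\frac{\bar\phi}\tau\,[k]+o(1)\ \mbox{ in }L^\infty,\qquad
\langle S\phi,\psi\rangle\to c\langle\phi,\psi\rangle+\frac{\eps M}\tau\,\bar\phi\,\bar\psi.
\end{equation}
These limits are locally uniform in $\theta$, and they extend by density to continuous $\phi,\psi$.

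Let $Q_n$ be the orthogonal projection onto the functions of period $2\pi/n$ in $t$. It commutes with $K$
and $S$, and it converges strongly to the projection onto the stationary functions. Hence $S_n:=Q_nS$
converges weakly, in the sense of Lemma~\ref{cross}. The limit $S_\infty$ is given by
$S_\infty\phi=c\phi+\eps M\tau^{-1}\bar\phi$ on stationary functions, and it is zero on their orthogonal
complement.

{\em Step 2: the choice of $\theta$.} On stationary functions $K$ is the Green operator of $-d^2/ds^2$, so
$KS_\infty$ is an integral operator with positive kernel. By Jentzsch's theorem its spectral radius
$\nu(\theta)$ is an algebraically simple eigenvalue, and the adjoint has a positive eigenfunction for it.

Let $\psi_c>0$ solve $-\psi_c''=c\psi_c+1$ with $\psi_c(0)=\psi_c(\pi)=0$. Then
$$KS_\infty\psi_c=\psi_c+(\Theta-1)K1,\qquad\Theta=\frac{\eps M}\tau\,\bar\psi_c,$$
so $\nu-1$ has the sign of $\Theta-1$. From $\bar\psi_c=\sum_{m\ \rm odd}\frac8{\pi^2m^2(m^2-c)}$ we get
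$$\frac{\pi^2}{12}\le\bar\psi_c\le\frac{\pi^2}{12(1-a)}.$$
If $a\le\frac38$, then $M=2\theta(1-\theta)$, and (\ref{par}) gives
$$
\lim_{\theta\to\tau}\Theta\le\frac{\pi^2a}{6(1-a)}\le\frac{\pi^2}{10}<1,\qquad
\Theta|_{\theta=1/2}\ge\frac{5\pi^2}{48}>1.
$$
If $a>\frac38$, then $M=4\theta(1-\theta)^2$, and
$$
\lim_{\theta\to0}\Theta=0,\qquad\lim_{\theta\to\tau}\Theta\ge\frac{\pi^2}3a(1-\tau)\ge\frac{5\pi^2}{46}>1.
$$
In both cases Lemma~\ref{cross} applies on a compact subinterval. Along a subsequence we obtain
$\theta_n\to\theta_*$ and $\zeta_n=Q_n\zeta_n=KS\zeta_n$, with $\zeta_n$ converging uniformly to
$w_0=\tau\psi_c/\bar\psi_c$. Here $c$ is evaluated at $\theta_*$.

The function $w_0$ is positive and concave in $s\in\,]0,\pi[$ and has mean $\tau$, so $w_0\le2\tau$. As a
function of $x-y\in\R/\Z$ it is even and Lipschitz. By (\ref{Zphi}),
\begin{equation}\label{un}
u_n:=\zeta_n+Z\zeta_n=w_0+[k]+o(1)\quad\mbox{in }L^\infty.
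\end{equation}

{\em Step 3: the signs.} By (\ref{gap}) and (\ref{un}), $\chi u_n\ge0$ for large $n$. For any fixed
$\delta>0$ and large $n$, we also have $Du_n\ge0$ where $d(x,y)\ge\delta$. It remains to examine $Du_n$ near
the diagonal.

Write $u_n=w+r+[\kappa]$, where $w$ and $r$ are the symmetric and antisymmetric parts of $\zeta_n$. The function
$\kappa$ has period $1/n$. We have $w=Kh$ and $r=Kf$, where $h$ and $f$ are the symmetric and antisymmetric
parts of $\eps Uu_n\in{\cal R}$. By (\ref{un}), up to $o(1)$ in $L^\infty$,
$$
\begin{array}{lll}
h=aw_0,&f=0&\mbox{on }E_i\times E_i,\\
h=\eps(|k_i-k_j|-\tau w_0),&f=\eps(\chi w_0-\tau(k_i-k_j))&\mbox{on }E_i\times E_j,\ i\ne j.
\end{array}
$$
Thus $h\ge-o(1)$ everywhere, and $h$ is bounded below by a positive constant where $\chi\neq0$. Since the $p_i$
stay away from $1$, formula (\ref{Ks}) gives $c_1,\delta_1>0$ such that, for large $n$,
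\begin{equation}\label{wlow}
w(x,y)\ge c_1d(x,y)\quad\mbox{if }d(x,y)\le\delta_1.
\end{equation}

Next insert these expressions for $h$ and $f$ into the derivative formulas in (\ref{Ks}) and (\ref{Ka}), and
use (\ref{av}). For $x\in E_i$ we find, in $L^\infty$,
$$\partial_xw=\omega_i(x-y)+o(1),\qquad\partial_xr=\rho_i(x-y)+o(1).$$
Here $\omega_i$ and $\rho_i$ are functions on $\R/\Z$ that do not depend on $n$. The first has bounded variation
and the second is Lipschitz. Both are odd, because $w_0$ is even. In particular $\rho_i(0)=0$, and integrating
from the diagonal gives
\begin{equation}\label{rsmall}
|r(x,y)|\le\bigl(Cd(x,y)+o(1)\bigr)\,d(x,y).
\end{equation}

The condition $\Pi f=0$ says that, for $x\in E_i$,
$$(\tau-p_i)\kappa(x)=\int_0^1\bigl((D-\tau)r+\chi w\bigr)(x,y)\,dy+\mbox{const}.$$
While $x$ stays in $E_i$, the functions $D$ and $\chi$ depend only on $y$. Differentiating and using (\ref{av})
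once more, we get, uniformly on $E_i$,
$$(\tau-p_i)\kappa'=(p_i-\tau)\int_0^1\rho_i+k_i\int_0^1\omega_i+o(1)=o(1).$$
The set $E_i$ has one arc in each period of $\kappa$, and distinct arcs are at distance at least $(1-p_i)/n$.
Therefore $|\kappa(x)-\kappa(y)|\le o(1)\,d(x,y)$ on $E_i\times E_i$.

Together with (\ref{wlow}) and (\ref{rsmall}), this shows that $Du_n\ge0$ for $d(x,y)\le\delta$, provided
$\delta$ is small and $n$ is large. Lemma~\ref{pattern} completes the proof.
\end{proof}

\subsection{The width of the spectrum at the origin}

To reach the constant of Proposition~\ref{below} we use patterns with only two or three arcs. The limit problem
is governed by the operator
$$L=\Pi_0\chi K\chi\quad\mbox{on }{\cal N}_0,$$
which we compute by means of the following lemma.

\begin{Lem}\label{affine}
Let $J$ be an open arc and $c\notin J$. Suppose that $\chi(x,y)=\pm\sgn(\{x-c\}-\{y-c\})$ for $x\in J$ and all $y$,
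with a fixed sign. Let $W=K(\chi[\kappa])$. Then $x\mapsto\int_0^1\chi W\,dy$ is affine on $J$, with slope
$$\frac{\pi^2}2\int_0^1\kappa(\eta)\bigl(2\{\eta-c\}-1\bigr)\,d\eta.$$
\end{Lem}
\begin{proof}
We may assume that $\kappa$ is bounded, $c=0$ and the sign is $+$. Since $W$ is Lipschitz and vanishes on the
diagonal, the derivative is $\int_0^1\sgn(x-y)\,\partial_xW\,dy$. By (\ref{Ks}),
$$\partial_xW=\frac{\pi^2}2\int_0^1o(x,y,\eta)\sgn(x-\eta)\bigl(\kappa(x)-\kappa(\eta)\bigr)\,d\eta,$$
where $o=1$ if $\eta$ lies on the positively oriented arc from $x$ to $y$, and $o=-1$ otherwise. Splitting
$]0,1[$ at $x$ and $\eta$ gives
$$\int_0^1\sgn(x-y)\,o(x,y,\eta)\,dy=\sgn(x-\eta)(1-2\eta).$$
The result follows because $\int_0^1(1-2\eta)\,d\eta=0$.
\end{proof}

\noindent{\em First family.} For $\frac14\le\theta<1$ take $N=1$ and $E_1=\,]0,\theta[$. Let $\chi=\sgn(x-y)$ on
$]0,1[^2\setminus E_1^2$. For $[\kappa]\in{\cal N}_0$ we have $\chi[\kappa]=\sgn(x-y)[\kappa]$ everywhere. Apply
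Lemma~\ref{affine} to the pattern $\sgn(x-y)$, and note that the resulting function has mean zero. With
$W=K(\chi[\kappa])$ we get
\begin{equation}\label{row}
\int_0^1\sgn(x-y)W\,dy=\frac{\pi^2}4(2x-1)\int_0^1\kappa(\eta)(2\eta-1)\,d\eta.
\end{equation}
The projection $\Pi_0$ annihilates functions supported in $E_1^2$, and on $\cal N$ it replaces $\kappa|_{E_1}$ by
its average. Hence $L$ has rank one. Its range is spanned by $[\kappa_\theta]$, where $\kappa_\theta=\theta-1$ on
$E_1$ and $\kappa_\theta=2x-1$ on $]\theta,1[$. The corresponding eigenvalue is
\begin{equation}\label{mu1}
\mu(\theta)=\frac{\pi^2}{12}(1-\theta^3).
\end{equation}

Let $W_\theta=K(\chi[\kappa_\theta])$. By (\ref{Ks}), $W_\theta=\frac{\pi^2}2(1-\theta)|x-y|$ on $E_1^2$. Subtracting the
contribution of $E_1$ from (\ref{row}), we see that on $E_1$ the function $\int\chi W_\theta\,dy$ has slope
$$2\mu(\theta)-\frac{\pi^2}2\theta(1-\theta)=\frac{\pi^2}6(1-\theta)^3.$$
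Consequently
\begin{equation}\label{plateau}
\frac1\theta\,|\Pi_1\chi W_\theta|=\frac{(1-\theta)^2}{3\theta}\,W_\theta\le\frac34W_\theta\quad\mbox{on }E_1^2.
\end{equation}

\medskip\noindent{\em Second family.} For $0<\theta\le\frac13$ put $h=(1-\theta)/2$. Consider the functions with
$\kappa(1-x)=-\kappa(x)$ and
\begin{equation}\label{three}
\kappa(x)=\alpha+\beta x\ \mbox{ on }]0,h[,\qquad\kappa(x)=\delta\bigl(\tfrac12-x\bigr)\ \mbox{ on }]h,1-h[.
\end{equation}
We use the coordinates $(e,\beta,\delta)$, where $e=\alpha-\delta\theta/2$. If all three are positive, then $\kappa$ is
strictly monotone on each of the three arcs, and the three ranges are separated by gaps of length $e$. The function
$\chi=\sgn[\kappa]$ is the same for all such $\kappa$. We take it as our pattern, with $N=0$.

This pattern is even in $t$, that is, invariant under $(x,y)\mapsto(-y,-x)$. For this family we restrict all operators
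to functions that are even in $t$. In $\cal N$ these are the $[\kappa]$ with $\kappa$ odd.

Lemma~\ref{affine} applies on $]0,h[$ with $c=h$, and on $]h,1-h[$ with $c=0$. So $L$ takes its values in the
three-dimensional space (\ref{three}). For $\kappa$ in that space put
$$A=\int_0^h\kappa=\alpha h+\frac{\beta h^2}2,\qquad B=\int_0^hx\kappa=\frac{\alpha h^2}2+\frac{\beta h^3}3,\qquad C=\frac{\delta\theta^3}6,$$
and denote by primes the coefficients of $\frac2{\pi^2}L[\kappa]$. The lemma gives
$$\delta'=\int_0^1\kappa(\eta)(1-2\eta)\,d\eta=2A-4B+C,\qquad\beta'=2A-\delta'.$$

To find $\alpha'$, let $x\to0^+$ in $\int\chi W\,dy$. The contributions of the two outer arcs cancel, because
$W(0,y)=W(0,-y)$. For $y$ in the middle arc we have $\chi=1$, and (\ref{Ks}) gives
$$\frac2{\pi^2}W(0,y)=\int_0^y\!\!\int_y^1\bigl(\kappa(\xi)-\kappa(\eta)\bigr)\,d\eta\,d\xi=\int_0^y\kappa.$$
Integrating over that arc, we obtain $\alpha'=\theta A+C/2$. Altogether,
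$$e'=2\theta B+hC,\qquad\beta'=4B-C,\qquad\delta'=2\int_0^h(1-2x)\kappa\,dx+C.$$

All entries of the matrix $(e,\beta,\delta)\mapsto(e',\beta',\delta')$ are positive. The only one that needs checking is
$\partial\beta'/\partial\delta=h^2\theta-\theta^3/6$, and it is positive because $h\ge\theta$. By Perron's theorem $L$ has an
algebraically simple largest eigenvalue $\mu(\theta)$, with an eigenvector $[\kappa_\theta]$ whose coordinates are
positive. After normalization, both depend continuously on $\theta$. Again we put $W_\theta=K(\chi[\kappa_\theta])$.

At $\theta=0$ the matrix is triangular with diagonal $(0,\frac16,0)$. At $\theta=\frac13$ it sends $(1,5,10)$ to
$(\frac{13}{81},\frac79,\frac{14}9)$, which is at most $\frac{13}{81}(1,5,10)$ in each coordinate. Hence
\begin{equation}\label{mu2}
\lim_{\theta\to0}\mu(\theta)=\frac{\pi^2}{12},\qquad\mu\bigl(\tfrac13\bigr)\le\frac{26}{27}\cdot\frac{\pi^2}{12}.
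\end{equation}

\begin{Prop}\label{cusp}
Suppose $\eps_n\to0^+$ and $\gamma_n/\eps_n^2\to\mu_0\in\,]0,\pi^2/12[$. Then the corresponding points $(a_n,b_n)$ belong to
$\Sigma$ for infinitely many $n$.
\end{Prop}
\begin{proof}
In the first family, $12\mu(\theta)/\pi^2$ decreases from $\frac{63}{64}$ to $0$, by (\ref{mu1}). Since
$\frac{63}{64}>\frac{26}{27}$, (\ref{mu2}) shows that in one of the two families $\mu(\theta)-\mu_0$ has opposite signs at the
ends of a compact interval. We fix this family and this interval.

Let $S_n(\theta)$ be the operator (\ref{S}) for the parameters $\eps_n,\gamma_n$. We have $\tau_n\to0$,
$\eps_n/\tau_n\to1/\mu_0$ and $D\Pi_0=\Pi_0D=0$. Therefore
$$S_n(\theta)\to S_\infty(\theta)=\mu_0^{-1}\chi\Pi_0\chi$$
in the operator norms of $L^2$ and of $L^\infty$, uniformly in $\theta$. For the second family we compose these operators
with the projection onto the functions even in $t$.

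The nonzero eigenvalues of $KS_\infty$ are those of $L/\mu_0$, with the same algebraic multiplicities. So
$\nu(\theta)=\mu(\theta)/\mu_0$ is simple, and its eigenvector is $W_\theta$. Along a subsequence, Lemma~\ref{cross} gives
$\theta_n$ and $\zeta_n=KS_n(\theta_n)\zeta_n$ such that $\nu(\theta_n)\to1$ and $\zeta_n-W_{\theta_n}\to0$ uniformly. Moreover,
$$\zeta_n-\nu(\theta_n)W_{\theta_n}=K\bigl(S_n(\theta_n)\zeta_n-S_\infty(\theta_n)W_{\theta_n}\bigr),$$
so $\zeta_n-W_{\theta_n}\to0$ in the Lipschitz norm as well.

Let $\|\kappa\|_*$ be the sum of $\sup|\kappa|$ and the Lipschitz constants of $\kappa$ on the arcs of the pattern. If $\zeta$ is
Lipschitz and vanishes on the diagonal, then $\Pi_iU\zeta=[\kappa]$, with $\|\kappa\|_*$ at most a constant times the Lipschitz
norm of $\zeta$. Also $\Pi_iUW_\theta=\Pi_i\chi W_\theta$, since $W_\theta$ is symmetric. It follows that
$$\eps_nZ\zeta_n=[\kappa_{\theta_n}+\tilde\kappa_n],\qquad\|\tilde\kappa_n\|_*\to0.$$

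The gaps between the ranges of $\kappa_\theta$ on different arcs are bounded away from zero. So are its slopes, except on
$E_1$ in the first family. Hence $\chi Z\zeta_n\ge c_2\eps_n^{-1}d(x,y)$ where $\chi\ne0$, for some $c_2>0$. On the other hand
$\zeta_n=O(d(x,y))$. Thus $u_n=\zeta_n+Z\zeta_n$ satisfies $\chi u_n\ge0$ for large $n$.

For the second family $D=0$, and nothing more is needed. For the first, the elements of ${\cal N}_0$ vanish on $E_1^2$. So on
that square (\ref{plateau}) gives
$$u_n=W_{\theta_n}-\frac1{\theta_n}\Pi_1\chi W_{\theta_n}+o(1)|x-y|\ge\Bigl(\frac{\pi^2}8(1-\theta_n)-o(1)\Bigr)|x-y|.$$
Hence $Du_n\ge0$ for large $n$, and Lemma~\ref{pattern} applies.
\end{proof}

We collect the results of this section.

\begin{Thm}\label{zero}
The \Fucik\ spectrum of the wave operator has nonempty interior and is not closed. More precisely:
\begin{itemize}
\item[\rm(i)] The origin is the only point of $\Sigma$ with $a<1$, $b<1$ and $a+b\ge0$.
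\item[\rm(ii)] If $0<a<1$ and $-a-\frac45a^2\le b<-a$, then $(a,b)$ and $(b,a)$ belong to $\Sigma$.
\item[\rm(iii)] For every $\delta>0$ there is a punctured neighbourhood of the origin in which
\begin{align*}
0<-(a+b)\le\Bigl(\frac{\pi^2}{24}-\delta\Bigr)(a-b)^2\ &\Longrightarrow\ (a,b)\in\Sigma,\\
0<-(a+b)\le\Bigl(\frac{\pi^2}{24}+\delta\Bigr)(a-b)^2\ &\Longleftarrow\ (a,b)\in\Sigma.
\end{align*}
\end{itemize}
\end{Thm}
\begin{proof}
By symmetry we may take $a\ge b$. Parts (i) and (ii) are Propositions~\ref{above} and \ref{open}. They show that
$(a,-a)\in\overline\Sigma\setminus\Sigma$ for $0<a<1$.

Since $-(a+b)=2\gamma$ and $(a-b)^2=4\eps^2$, the second implication in (iii) follows from (i) and Proposition~\ref{below}.
Suppose the first one fails in every neighbourhood. Then there are points $(a_n,b_n)\notin\Sigma$ tending to the origin, with
$\gamma_n>0$ and $\gamma_n/\eps_n^2\to\mu_0\in[0,\pi^2/12[$. This contradicts (ii) if $\mu_0=0$, and Proposition~\ref{cusp} if
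$\mu_0>0$.
\end{proof}

\begin{Rem}
The upper edge of $\Sigma$ at the origin is the segment $a+b=0$, $|a|<1$, which meets $\Sigma$ only at the origin. So the
statement of\/ {\rm\cite{GT}} about ${\cal D}_k$ has no counterpart for $k=0$. The lower edge is determined here only up to
$o((a-b)^2)$, and we do not know whether it belongs to $\Sigma$.
\end{Rem}

\section{Solvability of the asymptotically linear problem}

We now consider
\begin{equation}\label{nh}
\Box u=au^+-bu^-+p(s,t,u),
\end{equation}
where $p$ is continuous on $[0,\pi]\times\T\times\R$, and $p(s,t,u)/u\to0$ uniformly as $|u|\to\infty$. Put
$g(u)=au^+-bu^-$. Let ${\cal H}_n$ be the span of the eigenfunctions with both frequencies at most $n$, and let $T_n$ be the
orthogonal projection onto ${\cal H}_n$.

\begin{Lem}\label{gal}
If $u_n\in{\cal H}_n$, $\Box u_n=T_nf_n$, $u_n\weak u$ and $f_n\weak f$, then $\Box u=f$ and $\langle f_n,u_n-u\rangle\to0$.
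\end{Lem}
\begin{proof}
The first assertion follows by taking weak limits. Since $K$ is compact,
$\langle f_n,u_n\rangle=\langle T_nf_n,KT_nf_n\rangle\to\langle f,Kf\rangle=\langle f,u\rangle$.
\end{proof}

\begin{Thm}\label{forced}
Let $(a,b)\notin\Sigma$. Assume that either $a,b<0$, or $a,b>0$ and $\ell_m^+(a,b)<1<\ell_{m+1}^-(a,b)$ for some $m\ge0$. If the
right side of\/ {\rm(\ref{nh})} is monotone in $u$, then\/ {\rm(\ref{nh})} has a weak solution.
\end{Thm}
\begin{proof}
On ${\cal H}_n$ define $F_\theta(u)=\Box u-T_n\bigl(g(u)+\theta p(\cdot,\cdot,u)\bigr)$ for $0\le\theta\le1$. We claim that for large
$n$ the zeros of $F_\theta$ are bounded independently of $n$ and $\theta$.

Otherwise, dividing zeros by their norms, we get along a subsequence unit vectors $u_n\weak u$ with
$\Box u_n=T_n(g(u_n)+o(1))$. Lemma~\ref{gal} gives $\langle g(u_n)-g(u),u_n-u\rangle\to0$. As $ab>0$, this forces $u_n\to u$.
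Then $(a,b)\in\Sigma$, which is false.

Let $\sigma=\sgn a$. Join $(a,b)$ to the diagonal by a path in the set $\sigma O_m$ which contains it. The same argument shows
that, for large $n$, the map $F_0$ has no nonzero stationary zero along this path. At the end of the path it is linear. So the
restriction of $F_0$ to the stationary functions has degree $\pm1$. Since $F_0$ is equivariant, (N) shows that its degree on
${\cal H}_n$ is nonzero.

Hence $F_1$ has a zero $u_n$, and these zeros are bounded. Let $G(u)$ denote the right side of (\ref{nh}). Along a subsequence
$u_n\weak u$ and $G(u_n)\weak f$. By Lemma~\ref{gal} we have $\Box u=f$ and, for every $\varphi\in{\cal H}$,
$$\sigma\langle f-G(\varphi),u-\varphi\rangle=\lim\sigma\langle G(u_n)-G(\varphi),u_n-\varphi\rangle\ge0.$$
Following Minty, take $\varphi=u-\delta\psi$ with $\psi$ arbitrary and let $\delta\to0^+$. This gives $f=G(u)$.
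\end{proof}

\begin{Rem}
Theorem~{\rm\ref{forced}} contains both existence theorems of\/ {\rm\cite{GT}}. Their hypotheses on $p$ imply monotonicity. Their
regions are connected, miss $\Sigma$ and meet the diagonal, so each lies in some $\sigma O_m$. Here no Lipschitz bound on $p$ is
needed, and $(a,b)$ may lie between ${\cal C}_k$ and ${\cal D}_k$.
\end{Rem}

\end{document}
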